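\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\SF}{\mathcal{S}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill $\Box$\medskip}

\title{Associated Varieties for Finite Extensions\\ of Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

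\begin{document}
\maketitle

\begin{small}
\noindent
{\bf Abstract.}
We show that $C_2$-cofiniteness does not descend along conformal extensions of finite length, even among strongly finitely generated vertex operator algebras of CFT type. For every $d\geq 1$, we construct such an algebra with associated variety $\C^d$, over which a lattice vertex operator algebra has length three. This disproves the finite length form of the dominance conjecture of Arakawa, van Ekeren, and Moreau. The simplest examples have central charge $1$.

\bigskip

\noindent
{\bf MSC:} 17B69, 17B63.

\noindent
{\bf Keywords:} associated varieties, $C_2$-cofiniteness, finite extensions, lattice vertex algebras, BRST cohomology.
\end{small}

\setcounter{section}{-1}
\section{Introduction}

The associated variety $X_V$ of a vertex operator algebra $V$ is the spectrum of Zhu's Poisson algebra $V/C_2(V)$. It governs much of the representation theory of $V$. If it is a point, or more generally has finitely many symplectic leaves, then $V$ has finitely many irreducible ordinary modules and its character satisfies a modular differential equation. (See \cite{Zh,Ar,AK}.)

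Its behaviour under passage to subalgebras is harder to control. An inclusion $V\subseteq W$ induces a morphism $X_W\rightarrow X_V$, but the map of Poisson algebras need not be injective, so the lying-over theorem of commutative algebra is not available. Arakawa, van Ekeren, and Moreau conjectured that this morphism is dominant whenever $W$ is a finite extension of $V$ \cite{AEM}. In particular, $V$ should be $C_2$-cofinite whenever $W$ is. When $V$ is the fixed point subalgebra of a finite group acting on a simple $W$ of CFT type, this consequence was proved by Miyamoto for solvable groups \cite{Mi2} and by Riesen in general \cite{Ri}. There is also evidence from algebras that are not simple. The logarithmic extensions of the Virasoro minimal models \cite{FGST} are subalgebras of finite length in lattice vertex algebras, and they are $C_2$-cofinite \cite{AM,TW}.

The finiteness of an extension can be understood in two ways: the $V$-module $W$ may be required to have finite length, or to be a finite direct sum of irreducible modules. We prove that under the first condition, both the conjecture and its consequence are false. They remain false if $V$ is required to be strongly finitely generated and of CFT type, and $W$ to be simple, rational, and $C_2$-cofinite as a $V$-module. Our extensions are not completely reducible, and we do not decide the conjecture under the second condition.

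The construction is as follows. Let $L$ be a positive definite even lattice of rank $r$, and let $h\in\C\ot L$ be a nonzero vector with $(h|h)=0$. We tensor the lattice algebra $V_L$ with a pair of fermionic ghosts $b,c$, and consider the BRST operator
$$Q=\sum_{n\in\Z}h_nc_{-n}.$$
The even part $W$ of the tensor product is a lattice vertex algebra with a shifted conformal vector, and $V$ is the kernel of $Q$ on $W$. Both algebras are purely even. We show that $W$ has length three over $V$, and that
$$X_W=\{0\},\qquad X_V\cong\C^d,\qquad d=r-2-\mathrm{rank}\,(L\cap h^\perp).$$
Thus $V$ is $C_2$-cofinite exactly when the real and imaginary parts of $h$ span a rational plane. The complete statement is Theorem \ref{main}.

After fixing notation in Section 1, we study the kernel of an odd derivation in Section 2. The algebras $V$ and $W$ are introduced in Section 3. Kernels of screening operators go back to the work on logarithmic models \cite{Ka,FGST}, and the cohomology of $Q$ is found by the standard quartet argument of BRST theory \cite{KO}. What matters here is that the operator $Q$ removes only two of the $r$ free bosons, while for generic $h$ it removes every nonzero lattice momentum. The cohomology is then a Heisenberg vertex algebra, and it is a quotient of $V$.

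Most of the work lies in proving that $V$ is strongly finitely generated and that this quotient accounts for all of $X_V$. We do this in Section 4 by showing that the whole tensor product is $C_2$-cofinite as a $V$-module. Exponential fields in $V$ control the bosons, while the $Q$-exact fields reduce the question about the ghosts to Abe's theorem on symplectic fermions \cite{Ab}. The associated varieties are determined in Section 5.

We end with a circle of subalgebras of a single vertex operator algebra of central charge $1$, whose $C_2$-cofinite members are those of rational slope.

\section{Associated Varieties and Lattice Vertex Algebras}

All vector spaces are over $\C$. We write $Y(u,z)=\sum_{n\in\Z}u_{(n)}z^{-n-1}$ for the fields of a vertex superalgebra, and brackets of operators are supercommutators. A vertex operator algebra (VOA) $V$ is of {\em CFT type} if $V=\bigoplus_{n\geq0}V_n$ and $V_0=\C\vac$. A subalgebra is {\em conformal} if it contains the conformal vector $\omega$.

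For a weak $V$-module $M$, let
$$C_2(V,M)=\mathrm{span}\,\{v_{(-2)}w\ |\ v\in V,\ w\in M\}.$$
By the derivative property, this space contains $v_{(-n)}w$ for all $n\geq2$. The module is {\em $C_2$-cofinite} if $C_2(V,M)$ has finite codimension in $M$. We put $C_2(V)=C_2(V,V)$ and $R_V=V/C_2(V)$. The products $u_{(-1)}v$ and $u_{(0)}v$ make $R_V$ into a graded Poisson algebra \cite{Zh}.

Recall that $V$ is {\em strongly finitely generated} if it is spanned by the normally ordered monomials in finitely many vectors and their derivatives. For $V$ of CFT type, this holds if and only if $R_V$ is a finitely generated algebra \cite{Li2,Ar}. In that case the {\em associated variety} $X_V$ is the maximal spectrum of $R_V$, and $V$ is $C_2$-cofinite if and only if $X_V$ is a point. The algebra $V$ is called {\em quasi-lisse} if $X_V$ has finitely many symplectic leaves \cite{AK}.

For a vector space $\mathfrak a$, let $\FF(\mathfrak a)$ be the symmetric algebra on the elements $x_{-n}$, where $n\geq1$ and $x_{-n}$ depends linearly on $x\in\mathfrak a$. It is graded by giving $x_{-n}$ weight $n$. If $\mathfrak a$ has a nondegenerate symmetric form, then $\FF(\mathfrak a)$ is the Heisenberg VOA, with $[x_m,y_n]=m(x|y)\delta_{m+n,0}$. It is simple, and $R_{\FF(\mathfrak a)}$ is the symmetric algebra of $\mathfrak a$ with zero bracket.

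Let $\Lambda$ be a positive definite integral lattice. The {\em lattice vertex superalgebra}
$$V_\Lambda=\bigoplus_{\gamma\in\Lambda}\FF(\C\ot\Lambda)e^\gamma$$
has fields given by
\begin{equation}\label{vertexop}
Y(e^\beta,z)\,se^\gamma=\varepsilon(\beta,\gamma)\,z^{(\beta|\gamma)}\big(E^-(\beta,z)E^+(\beta,z)s\big)e^{\beta+\gamma},
\end{equation}
where $\varepsilon(\beta,\gamma)=\pm1$ and
$$E^-(\beta,z)=\exp\Big(\sum_{n\geq1}\frac{\beta_{-n}}{n}z^n\Big),\qquad
E^+(\beta,z)=\exp\Big(-\sum_{n\geq1}\frac{\beta_{n}}{n}z^{-n}\Big).$$
We write $E^-(\beta,z)=\sum_{m\geq0}S_m(\beta)z^m$ for any $\beta\in\C\ot\Lambda$. The polynomial $S_m(\beta)$ has weight $m$, and $S_0(\beta)=1$. The superalgebra $V_\Lambda$ is simple \cite{Kac}, and it is $C_2$-cofinite when $\Lambda$ is even \cite{DLM}.

\section{Kernels of Odd Derivations}

In this section, $A=A^{\ol0}\oplus A^{\ol1}$ is a simple vertex superalgebra with a conformal vector $\omega$. Let $Q$ be an odd derivation of $A$, so that
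\begin{equation}\label{derivation}
[Q,u_{(n)}]=(Qu)_{(n)}
\end{equation}
for all $u\in A$ and $n\in\Z$. We assume that $Q^2=0$ and $Q\omega=0$, and that $Q$ is nonzero on both $A^{\ol0}$ and $A^{\ol1}$. Define
\begin{equation}\label{notation}
W=A^{\ol0},\qquad V=W\cap\ker Q,\qquad J=QA^{\ol1},\qquad J'=QW.
\end{equation}
Then $V$ is a conformal subalgebra of $W$, and $Q$ is an endomorphism of the $V$-module $A$. It follows that $J$ is an ideal of $V$, and that $W/V\cong J'$ as $V$-modules.

\begin{proposition}\label{irreducible}
The $V$-modules $J$ and $J'$ are irreducible.
\end{proposition}
\proof Let $x$ be a nonzero element of $J$ or of $J'$, with parity $\epsilon$. The $A$-submodule generated by $x$ is the span of the vectors $u_{(n)}x$ with $u\in A$ and $n\in\Z$ \cite[Prop.\ 4.5.6]{LL}. Since $A$ is simple and conformal, this span is all of $A$. The vectors $u_{(n)}x$ with $u$ odd therefore span $A^{\epsilon+\ol1}$. For such $u$, we have $Qu\in V$, and
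$$(Qu)_{(n)}x=Q(u_{(n)}x)$$
because $Qx=0$. Hence the $V$-submodule generated by $x$ contains $QA^{\epsilon+\ol1}$, which is $J$ if $x$ is even and $J'$ if $x$ is odd.\qed

The next observation transfers cofiniteness from $A$ to the ideal $J$.

\begin{proposition}\label{transfer}
If $A$ is $C_2$-cofinite as a $V$-module, then the natural surjection $R_V\rightarrow R_{V/J}$ has finite-dimensional kernel.
\end{proposition}
\proof The kernel is the image of $J$ in $R_V$. The operator $Q$ maps $A^{\ol1}$ onto $J$, and it maps $C_2(V,A^{\ol1})$ onto $C_2(V,J)\subseteq C_2(V)$. The kernel is thus a quotient of $A^{\ol1}/C_2(V,A^{\ol1})$, which is a direct summand of $A/C_2(V,A)$.\qed

\section{Subalgebras of Lattice Vertex Operator Algebras}

We now apply Section 2 to a lattice vertex superalgebra. We first describe the superalgebra, then the derivation, and finally the quotient $V/J$.

\subsection{The superalgebra $A$}

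Let $(\varphi|\varphi)=1$, and let $G=V_{\Z\varphi}$, with trivial cocycle $\varepsilon$. The {\em ghost fields}
$$b(z)=Y(e^{-\varphi},z)=\sum_{n\in\Z}b_nz^{-n-1},\qquad c(z)=Y(e^{\varphi},z)=\sum_{n\in\Z}c_nz^{-n}$$
are odd, and satisfy $[b_m,c_n]=\delta_{m+n,0}$ and $[b_m,b_n]=[c_m,c_n]=0$. By the boson-fermion correspondence \cite{Kac}, $G$ is the exterior algebra on the operators $b_{-n}$ $(n\geq1)$ and $c_{-n}$ $(n\geq0)$, applied to $\vac$. We write $G_k=\FF(\C\varphi)e^{k\varphi}$ for the subspace of {\em charge} $k$. We give $G$ the conformal vector
$$\omega_G=\tfrac12(\varphi_{-1}^2+\varphi_{-2})\vac,$$
of central charge $-2$. The vector $e^{k\varphi}$ is then primary of weight $k(k-1)/2$.

Fix a positive definite even lattice $L$ of rank $r\geq2$, and put $\fh=\C\ot L$. We give $V_L$ its usual conformal vector, and define
$$A=V_L\ot G=V_\Lambda,\qquad\Lambda=L\oplus\Z\varphi.$$
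For $\delta=\alpha+k\varphi\in\Lambda$, let $A_\delta=\FF(\fh)e^\alpha\ot G_k$. The parity of $A_\delta$ is that of $k$.

The weights of $A$ are nonnegative integers, and its weight zero space is spanned by $\vac$ and the odd vector $e^\varphi$. Its even part
$$W=V_{L\oplus2\Z\varphi}$$
is therefore a VOA of CFT type, with central charge $r-2$. It is simple and $C_2$-cofinite, since these properties do not involve the conformal vector. It is one of the shifted lattice theories of Dong and Mason, and so it is also rational \cite{DM}.

\subsection{The derivation $Q$}

Fix a nonzero vector $h\in\fh$ with $(h|h)=0$. Its real and imaginary parts are orthogonal and have the same positive length, so they span a plane $\Pi\subseteq\R\ot L$. Let $h^*$ be the multiple of the complex conjugate of $h$ for which $(h|h^*)=1$. Then $(h^*|h^*)=0$, and
$$\fh=\C h\oplus\C h^*\oplus\fk,$$
where $\fk$ is the complexification of $\Pi^\perp$.

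Let $Q$ be the zero mode of the odd field $h(z)c(z)$:
\begin{equation}\label{Qdef}
Q=\sum_{n\in\Z}h_n\ot c_{-n}.
\end{equation}
As a zero mode, $Q$ is a derivation. It commutes with the Virasoro algebra because $h(z)c(z)$ is primary of weight $1$, so $Q\omega=0$. We have $Q^2=0$, since the $h_n$ commute and the $c_n$ anticommute. Finally,
\begin{equation}\label{nonzero}
Q(b_{-1}\vac)=h_{-1}\vac,\qquad Q(h^*_{-1}\vac)=c_{-1}\vac.
\end{equation}
All of the assumptions of Section 2 are satisfied. {\em From now on, $V$, $J$, and $J'$ are defined by (\ref{notation}) for this choice of $A$ and $Q$.}

The algebra $V$ is a VOA of CFT type. It is graded by $\Lambda$, because $QA_\delta\subseteq A_{\delta+\varphi}$. By (\ref{nonzero}), it contains $h_{-1}\vac$. We also have
\begin{equation}\label{exponentials}
e^{\alpha+2\varphi}\in V\quad\hbox{for all }\alpha\in L.
\end{equation}
Indeed, $h(z)e^\alpha$ has at most a simple pole at $z=0$, while $c(z)e^{2\varphi}$ is divisible by $z^2$.

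\subsection{The quotient $V/J$}

Let $L_h=L\cap h^\perp$. Since the vectors of $L$ are real, $L_h=L\cap\Pi^\perp\subseteq\fk$. Let $\ft$ be the orthogonal complement of $L_h$ in $\fk$. It is the complexification of a real subspace, so the form is nondegenerate on $\ft$. Its dimension is
\begin{equation}\label{ddef}
d=r-2-\mathrm{rank}\,L_h.
\end{equation}
Consider the simple subalgebra
$$U=\bigoplus_{\alpha\in L_h}\FF(\fk)e^\alpha\cong V_{L_h}\ot\FF(\ft)$$
of $V_L$, with its usual conformal vector.

\begin{proposition}\label{cohomology}
The kernel of $Q$ on $A$ is $U\oplus(U\ot e^\varphi)\oplus QA$. Consequently, $V=U\oplus J$, and $V/J\cong U$ as VOAs.
\end{proposition}
\proof The operator $Q$ preserves $\FF(\fh)e^\alpha\ot G$ for each $\alpha\in L$. We have $[Q,b_0]=h_0$, and $h_0$ acts on this space as the scalar $(h|\alpha)$. There is thus no cohomology unless $\alpha\in L_h$.

If $\alpha\in L_h$, then $\FF(\fh)e^\alpha\ot G=\FF(\fk)e^\alpha\ot B$, where $B$ is the free supercommutative algebra on $c_0$ and the variables $h_{-n},h^*_{-n},b_{-n},c_{-n}$ with $n\geq1$. The operator $Q$ acts only on $B$, where it is given by
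$$Q=\sum_{n\geq1}\Big(h_{-n}\frac{\p}{\p b_{-n}}+nc_{-n}\frac{\p}{\p h^*_{-n}}\Big).$$
Its anticommutator with
$$\sum_{n\geq1}\Big(b_{-n}\frac{\p}{\p h_{-n}}+\frac1nh^*_{-n}\frac{\p}{\p c_{-n}}\Big)$$
is the operator that counts the total degree in all variables other than $c_0$. Hence $Q$ is exact in positive degree, and it vanishes on the degree zero part $\C\oplus\C c_0$. This proves the first statement, and taking even parts gives $V=U\oplus J$.

The difference between the conformal vectors of $V$ and $U$ is $h_{-1}h^*_{-1}\vac+\omega_G$. This is an element of $B$ of weight $2$ that is killed by $Q$, so it lies in $J$.\qed

\begin{corollary}\label{length}
The chain $0\subset J\subset V\subset W$ is a composition series of the $V$-module $W$, with factors $J$, $U$, and $J'$.
\end{corollary}
\proof The outer factors are irreducible by Proposition \ref{irreducible}. The middle factor is irreducible because $V/J\cong U$ is a simple VOA.\qed

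\section{Cofiniteness}

Our main technical result is the following.

\begin{theorem}\label{cofinite}
The $V$-module $A$ is $C_2$-cofinite.
\end{theorem}

We prove the theorem in five lemmas. Put
$$C=C_2(V,A),\qquad C'=C+h_{-1}A.$$
Both spaces are graded by $\Lambda$, and we denote their components by $C_\delta$ and $C'_\delta$. Since $h_{-1}\vac\in V$, the space $C'$ contains $h_{-n}A$ for all $n\geq1$. The commutator formula
$$[h_{-1},v_{(-2)}]=\sum_{i\geq0}(-1)^i(h_iv)_{(-3-i)}$$
shows that $h_{-1}C\subseteq C$.

Each $A_\delta$ is a free module of rank one over the polynomial ring $\FF=\FF(\C\ot\Lambda)$. The space $C_\delta$ need not be an $\FF$-submodule, but it contains a large one.

\begin{lemma}\label{schur}
Let $\beta\in L+2\varphi$ and $\delta\in\Lambda$. Then $S_m(\beta)A_\delta\subseteq C$ for all $m\geq0$ with $m>(\beta|\beta)-(\beta|\delta)$.
\end{lemma}
\proof Put $\gamma=\delta-\beta$. Given $s\in\FF$, write $E^+(\beta,z)^{-1}s=\sum_{i\geq0}s_iz^{-i}$, a finite sum. By (\ref{vertexop}),
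$$\sum_{i\geq0}z^{-i}\,Y(e^\beta,z)\,s_ie^\gamma=\pm z^{(\beta|\gamma)}E^-(\beta,z)\,se^\delta.$$
Let $n=m+(\beta|\gamma)$, so that $n\geq1$ by hypothesis. Comparing coefficients of $z^n$ gives
$$\pm S_m(\beta)\,se^\delta=\sum_{i\geq0}(e^\beta)_{(-1-n-i)}\,s_ie^\gamma.$$
The right-hand side is in $C$ by (\ref{exponentials}).\qed

\begin{lemma}\label{nilpotent}
For each $\delta\in\Lambda$, the operator $h_{-1}$ is nilpotent on $A_\delta/C_\delta$.
\end{lemma}
\proof Let $\mathfrak b\subseteq\FF$ be the ideal generated by all of the polynomials $S_m(\beta)$ that occur in Lemma \ref{schur} for this $\delta$. Then $\mathfrak bA_\delta\subseteq C$, and it suffices to show that $h_{-1}$ belongs to every prime ideal $\mathfrak p$ containing $\mathfrak b$.

Let $K$ be an algebraic closure of the field of fractions of $\FF/\mathfrak p$, and let $\alpha\in L$. Denote the images of $E^-(\alpha,z)$ and $E^-(2\varphi,z)$ in $K[[z]]$ by $f(z)$ and $g(z)$. Both have constant term $1$. For every $n\in\Z$, the series $f(z)^ng(z)$ is the image of $E^-(n\alpha+2\varphi,z)$, so it is a polynomial. Thus $f(z)$ is a rational function. Letting $n$ tend to $\pm\infty$ shows that it has no zeros or poles in $K$, so $f(z)=1$. Hence $\alpha_{-1}\in\mathfrak p$. Since $L$ spans $\fh$, we get $h_{-1}\in\mathfrak p$.\qed

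By Lemma \ref{nilpotent}, the space $A_\delta/C_\delta$ is finite-dimensional if $A_\delta/C'_\delta$ is, and it is zero if $A_\delta/C'_\delta$ is zero. To study these quotients, we separate the bosons from the ghosts by a filtration.

Let $\fm=\C h^*\oplus\fk$, and let $P=\FF(\fm)=\bigoplus_{t\geq0}P_t$, graded by weight. We write $P_{<t}=P_0\oplus\cdots\oplus P_{t-1}$. Since $\fh=\C h\oplus\fm$, we have
\begin{equation}\label{spanning}
A_{\alpha+k\varphi}=Pe^\alpha\ot G_k+C'_{\alpha+k\varphi}.
\end{equation}
For $i\geq1$, the operator $h_i$ acts on $P$ as $i\,\p/\p h^*_{-i}$, and so it maps $P_t$ into $P_{t-i}$.

Fix a basis $\alpha_1,\ldots,\alpha_r$ of $L$, and let $\ol\alpha_i$ be the projection of $\alpha_i$ to $\fm$ along $\C h$.

\begin{lemma}\label{bosons}
For each $\delta=\alpha+k\varphi$, there is a homogeneous ideal $I_\delta\subseteq P$ of finite codimension such that
$$ue^\alpha\ot f\in P_{<t}\,e^\alpha\ot G_k+C'$$
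for all $t\geq0$, $u\in I_\delta\cap P_t$, and $f\in G_k$.
\end{lemma}
\proof Choose $N\geq1$ such that $N>(\beta|\beta)-(\beta|\delta)$ for the $2r$ vectors $\beta=\pm\alpha_i+2\varphi$. Let $I_\delta$ be the ideal generated by the $S_m(\pm\ol\alpha_i)$ with $m\geq N$ and $1\leq i\leq r$. Modulo the ideal of $\FF$ generated by the $h_{-n}$, we have
$$S_m(\pm\alpha_i+2\varphi)\equiv S_m(\pm\ol\alpha_i)+\sum_{l<m}S_l(\pm\ol\alpha_i)S_{m-l}(2\varphi).$$
Apply this to $u'e^\alpha\ot f$, where $u'\in P_{t-m}$ and $m\geq N$. The left-hand side gives an element of $C$ by Lemma \ref{schur}, and the sum over $l$ gives an element of $P_{<t}\,e^\alpha\ot G_k$. This proves the required inclusion.

The vectors $\ol\alpha_i$ span $\fm$, so $P$ is generated by the coefficients of the series $E^-(\ol\alpha_i,z)$. Over $P/I_\delta$, each of these series is a polynomial, and so is its inverse $E^-(-\ol\alpha_i,z)$. The nonconstant coefficients of an invertible polynomial are nilpotent. Hence $P/I_\delta$ is generated by finitely many nilpotent elements, and it is finite-dimensional.\qed

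The ghosts are controlled by the ideal $J$. For $j=0,1$, define
\begin{equation}\label{Kdef}
K_j=\mathrm{span}\,\big\{[c_{-j},g_{(-n)}]f\ \big|\ g\in G^{\ol1},\ f\in G,\ n\geq2\big\}\subseteq G.
\end{equation}
These spaces are graded by charge. They have finite codimension in $G$ by Theorem \ref{ghostthm} in the Appendix. For $\alpha\in L$, put $j(\alpha)=0$ if $(h|\alpha)\neq0$, and $j(\alpha)=1$ if $(h|\alpha)=0$.

\begin{lemma}\label{ghosts}
Let $\alpha\in L$ and $k\in\Z$. Then
$$ue^\alpha\ot f\in P_{<t}\,e^\alpha\ot G_k+C'$$
for all $t\geq0$, $u\in P_t$, and $f\in K_{j(\alpha)}\cap G_k$.
\end{lemma}
\proof We may assume that $f=[c_{-j(\alpha)},g_{(-n)}]f'$, where $g$ is odd, $n\geq2$, and $g$ and $f'$ are homogeneous in charge. The vector $Q(\vac\ot g)$ belongs to $J\subseteq V$. By (\ref{derivation}) and (\ref{Qdef}), its mode of index $-n$ is $\sum_ih_i\ot[c_{-i},g_{(-n)}]$. This operator maps $A$ into $C$, and its terms with $i<0$ take values in $C'$. For every $u'\in P$, we therefore have
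\begin{equation}\label{relation}
(h|\alpha)\,u'e^\alpha\ot[c_0,g_{(-n)}]f'+\sum_{i\geq1}i\,\frac{\p u'}{\p h^*_{-i}}\,e^\alpha\ot[c_{-i},g_{(-n)}]f'\in C'.
\end{equation}
All of the ghost factors here have charge $k$.

If $(h|\alpha)\neq0$, take $u'=u$. The first term of (\ref{relation}) is a nonzero multiple of $ue^\alpha\ot f$, and the others lie in $P_{<t}\,e^\alpha\ot G_k$. If $(h|\alpha)=0$, choose $u'\in P_{t+1}$ with $\p u'/\p h^*_{-1}=u$. The first term now vanishes, the term with $i=1$ is $ue^\alpha\ot f$, and the terms with $i\geq2$ lie in $P_{<t}\,e^\alpha\ot G_k$.\qed

\begin{lemma}\label{sectors}
For each $k\in\Z$, there are only finitely many $\alpha\in L$ such that $A_{\alpha+k\varphi}\neq C_{\alpha+k\varphi}$.
\end{lemma}
\proof For $\delta=\alpha+k\varphi$ and $\beta=\pm\alpha_i+2\varphi$, we have $(\beta|\delta)=\pm(\alpha_i|\alpha)+2k$. If this exceeds $(\beta|\beta)$ for some $i$ and some choice of sign, then Lemma \ref{schur} with $m=0$ gives $A_\delta\subseteq C$. Otherwise, all of the integers $(\alpha_i|\alpha)$ are bounded in terms of $k$, which leaves finitely many $\alpha$.\qed

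We can now finish the proof of Theorem \ref{cofinite}. Let $\delta=\alpha+k\varphi$. By (\ref{spanning}), the images of the spaces $P_{<t}\,e^\alpha\ot G_k$ form an exhaustive increasing filtration of $A_\delta/C'_\delta$, starting with zero. By Lemmas \ref{bosons} and \ref{ghosts}, the associated graded space is a quotient of
$$(P/I_\delta)\ot\big(G_k/(K_{j(\alpha)}\cap G_k)\big).$$
This space is finite-dimensional. Moreover, $K_0$ and $K_1$ are graded and have finite codimension, so there is an integer $k_0$ such that both contain $G_k$ whenever $|k|>k_0$. For such $k$, the displayed space is zero for every $\alpha$.

By Lemma \ref{nilpotent}, each $A_\delta/C_\delta$ is therefore finite-dimensional, and it vanishes if $|k|>k_0$. By Lemma \ref{sectors}, only finitely many of the remaining quotients are nonzero. Hence $A/C$ is finite-dimensional.\qed

\section{Associated Varieties for Finite Extensions}

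We now combine the results of Sections 2--4.

\begin{theorem}\label{main}
Let $L$ be a positive definite even lattice of rank $r\geq2$, and let $h\in\C\ot L$ be a nonzero isotropic vector. Let $V\subseteq W$ be the VOAs of CFT type constructed in Section 3, and put $d=r-2-\mathrm{rank}\,(L\cap h^\perp)$.

(i) The algebra $V$ is a strongly finitely generated conformal subalgebra of the simple, rational, $C_2$-cofinite VOA $W$.

(ii) As a $V$-module, $W$ has length three and is $C_2$-cofinite.

(iii) The variety $X_W$ is a point, while $X_V\cong\C^d$ with zero Poisson bracket.

(iv) The following are equivalent: $X_W\rightarrow X_V$ is dominant; $V$ is $C_2$-cofinite; $V$ is quasi-lisse; the real plane spanned by the real and imaginary parts of $h$ is spanned by vectors of $L$.
\end{theorem}
\proof Part (ii) follows from Corollary \ref{length} and Theorem \ref{cofinite}, since $W$ is a direct summand of the $V$-module $A$. The properties of $W$ were noted in Section 3.1.

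By Theorem \ref{cofinite} and Propositions \ref{transfer} and \ref{cohomology}, there is a surjection of graded Poisson algebras
$$R_V\longrightarrow R_U\cong R_{V_{L_h}}\ot\mathrm{Sym}(\ft)$$
with finite-dimensional kernel. The algebra $R_{V_{L_h}}$ is finite-dimensional, so $R_U$ is finitely generated. Lifts of its generators, together with a basis of the kernel, generate $R_V$. Hence $V$ is strongly finitely generated, which proves (i).

The kernel is a finite-dimensional graded ideal concentrated in positive weights, so it is nilpotent. The same is true of the positive weight part of $R_{V_{L_h}}$. The quotient of $R_V$ by its nilradical is thus $\mathrm{Sym}(\ft)$, with zero bracket. Together with (\ref{ddef}), this proves (iii).

By (iii), each of the first three conditions in (iv) is equivalent to $d=0$. This equality says that $\Pi^\perp$ is spanned by lattice vectors. Since the form is integral on $L$, that holds if and only if $\Pi$ is spanned by lattice vectors.\qed

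\begin{corollary}\label{counterexample}
For every $d\geq1$, there is a strongly finitely generated VOA $V$ of CFT type, with $X_V\cong\C^d$, which has a simple, rational, $C_2$-cofinite conformal extension of length three. It has uncountably many nonisomorphic irreducible ordinary modules. In particular, neither $C_2$-cofiniteness nor the quasi-lisse property descends along conformal extensions of finite length.
\end{corollary}
\proof Take any positive definite even lattice $L$ of rank $d+2$. Choose a unit vector $e\in\R\ot L$ that lies on none of the countably many hyperplanes $\alpha^\perp$ with $0\neq\alpha\in L$. Let $e'$ be a real unit vector orthogonal to $e$, and put $h=e+\sqrt{-1}\,e'$. Then $h$ is isotropic and $L_h=0$, so Theorem \ref{main} gives $X_V\cong\C^d$. By Proposition \ref{cohomology}, the Heisenberg VOA of rank $d$ is a quotient of $V$. Its Fock modules are pairwise nonisomorphic irreducible ordinary $V$-modules.\qed

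\noindent
{\bf Remark.} The $V$-module $V$ is generated by its one-dimensional weight zero space, so it is indecomposable. It has the proper nonzero submodule $J$, and hence $W$ is not completely reducible. When $d>0$, the $C_2$-cofinite $V$-module $W$ has a submodule, namely $V$, that is not $C_2$-cofinite.

\section{Example: Subalgebras of Central Charge One}

Before specializing, we compute the character $\ch\,V=\sum_n(\dim V_n)q^n$ for an arbitrary pair $(L,h)$. Put
$$\Theta(y)=\prod_{n\geq1}(1+yq^n)(1+y^{-1}q^n).$$

\begin{proposition}\label{character}
The character of $V$ is
$$\ch\,V=\ch\,U+\tfrac12\big(\Theta(1)-\Theta(-1)\big)\,\ch\,V_L.$$
\end{proposition}
\proof Let $\ch_y$ denote the character in which charge $k$ is counted by $y^k$. The fermionic basis of $G$ gives $\ch_yA=(1+y)\Theta(y)\,\ch\,V_L$. The operator $Q$ preserves weight and raises charge by $1$, so Proposition \ref{cohomology} gives
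$$\ch_yA=(1+y)\,\ch\,U+(1+y^{-1})\,\ch_y(QA).$$
Hence $\ch_y(QA)=y\big(\Theta(y)\,\ch\,V_L-\ch\,U\big)$. The average of its values at $y=\pm1$ is $\ch\,J$, and $V=U\oplus J$.\qed

Now let $L$ be the root lattice of type $A_1\times A_1\times A_1$, with orthogonal basis $\alpha_1,\alpha_2,\alpha_3$ of vectors of norm $2$. The VOA $W$ then has central charge $1$. For $\theta\in\R$, the vector
$$h=(\cos\theta)\,\alpha_1+(\sin\theta)\,\alpha_2+\sqrt{-1}\,\alpha_3$$
is isotropic. We denote the corresponding subalgebra of $W$ by $V^\theta$.

\begin{theorem}
Each $V^\theta$ is strongly finitely generated, and $W$ has length three over it.

(i) Suppose that $(\cos\theta,\sin\theta)$ is proportional to a pair $(m,n)$ of coprime integers. Then $V^\theta$ is $C_2$-cofinite, and it has the lattice VOA $V_{\Z\gamma}$ as a quotient, where $(\gamma|\gamma)=2(m^2+n^2)$.

(ii) For all other $\theta$, the associated variety of $V^\theta$ is a line, the rank one Heisenberg VOA is a quotient of $V^\theta$, and
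$$\ch\,V^\theta=1+3q+22q^2+101q^3+\cdots.$$
\end{theorem}
\proof A lattice vector $\sum_im_i\alpha_i$ is orthogonal to $h$ if and only if $m_3=0$ and $m_1\cos\theta+m_2\sin\theta=0$. In case (i), $L_h$ is therefore generated by $\gamma=n\alpha_1-m\alpha_2$, and $d=0$. In case (ii), $L_h=0$ and $d=1$. Now apply Theorem \ref{main} and Proposition \ref{cohomology}. The character follows from Proposition \ref{character} and the expansions
\begin{align*}
\ch\,U&=1+q+2q^2+3q^3+\cdots,\\
\ch\,V_L&=1+9q+39q^2+\cdots,\\
\tfrac12\big(\Theta(1)-\Theta(-1)\big)&=2q+2q^2+2q^3+\cdots.
\end{align*}\qed

\appendix

\section{Appendix}

We prove here that the spaces $K_j$ of (\ref{Kdef}) have finite codimension in $G$. The proof rests on two known results.

The {\em symplectic fermion} vertex superalgebra $\SF=\SF^{\ol0}\oplus\SF^{\ol1}$ is freely generated by two odd fields $\chi^\pm$, each anticommuting with itself, with $\chi^+(z)\chi^-(w)\sim(z-w)^{-2}$. It has a conformal vector for which both generators have weight $1$ \cite{Ka}.

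\begin{theorem}\label{abe} {\em \cite{Ab}}
The even part $\SF^{\ol0}$ is a simple $C_2$-cofinite VOA of CFT type, and $\SF^{\ol1}$ is an irreducible $\SF^{\ol0}$-module.
\end{theorem}

The second result is the spanning theorem of Buhl \cite{Bu}, in the form given by Miyamoto \cite[Lemma 2.4]{Mi1}. (See also \cite[Prop.\ 5.1]{HS}.)

\begin{theorem}\label{span}
Let $Z$ be a $C_2$-cofinite VOA of CFT type. There is a finite set $X\subseteq Z$ with the following property. If $M$ is a weak $Z$-module generated by a vector $w$, then for some integer $T$, the space $M$ is spanned by the vectors
$$x^1_{(n_1)}\cdots x^s_{(n_s)}w,\qquad s\geq0,\quad x^i\in X,\quad n_1<\cdots<n_s\leq T.$$
\end{theorem}

We apply these results to the ghost system.

\begin{lemma}\label{inside}
The kernel and the image of $c_1$ on $G$ coincide, and they form a subalgebra isomorphic to $\SF$. If $K\subseteq G$ is a subspace such that, for each $v\in\SF^{\ol0}$, we have $v_{(-n)}G\subseteq K$ for all sufficiently large $n$, then $K$ has finite codimension.
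\end{lemma}
\proof The operator $c_1$ is the zero mode $(e^\varphi)_{(0)}$, so it is an odd derivation. It acts on the exterior algebra $G$ as $\p/\p b_{-1}$. Its kernel and image are both spanned by the monomials that do not involve $b_{-1}$. This is the subalgebra freely generated by $\chi^+(z)=c(z)$ and $\chi^-(z)=\p_zb(z)$, which we identify with $\SF$.

The map $c_1$ induces an isomorphism $G/\SF\cong\SF$ of $\SF^{\ol0}$-modules. By Theorem \ref{abe}, $G$ has finite length over $\SF^{\ol0}$, so it is a sum of finitely many cyclic submodules. Apply Theorem \ref{span} to each of them. Since $X$ is finite, there is an integer $N$ such that $x_{(-n)}G\subseteq K$ for all $x\in X$ and $n\geq N$. Every spanning vector with $n_1\leq-N$ then lies in $K$. The others have distinct indices in a fixed finite interval, so there are only finitely many of them.\qed

To move from the mode $c_1$ to the modes $c_0$ and $c_{-1}$, we use spectral flow. The expansion (\ref{flow}) below is a special case of Li's $\Delta$-operator \cite{Li1}.

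\begin{theorem}\label{ghostthm}
For $j=0,1$, the space $K_j$ has finite codimension in $G$.
\end{theorem}
\proof Put $\ell=j+1$, and define a linear automorphism $\sigma$ of $G$ by $\sigma(se^{k\varphi})=se^{(k+\ell)\varphi}$ for $s\in\FF(\C\varphi)$. By (\ref{vertexop}),
$$\sigma\,Y(e^{k\varphi},z)\,\sigma^{-1}=z^{-k\ell}\,Y(e^{k\varphi},z),\qquad\sigma\,\varphi(z)\,\sigma^{-1}=\varphi(z)-\ell z^{-1}.$$
Taking $k=1$ gives $\sigma c_1\sigma^{-1}=c_{-j}$. The field of a vector in $G_k$ is a sum of normally ordered products of $Y(e^{k\varphi},z)$ with $\varphi(z)$ and its derivatives. Hence, for every odd $g\in G$, there is a finite expansion
\begin{equation}\label{flow}
\sigma\,Y(g,z)\,\sigma^{-1}=\sum_{i\in\Z}z^i\,Y(g^i,z),
\end{equation}
in which all of the $g^i$ are odd.

Let $v\in\SF^{\ol0}$. By Lemma \ref{inside}, there is an odd vector $g$ with $c_1g=v$, and then $Y(v,z)=[c_1,Y(g,z)]$. Conjugating by $\sigma$ and using (\ref{flow}), we obtain
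$$\sigma\,v_{(-n)}\,\sigma^{-1}=\sum_i\big[c_{-j},\,g^i_{(i-n)}\big].$$
For sufficiently large $n$, every index $i-n$ in this finite sum is at most $-2$, so the right-hand side maps $G$ into $K_j$. Thus $v_{(-n)}G\subseteq\sigma^{-1}K_j$ for all sufficiently large $n$. By Lemma \ref{inside}, the space $\sigma^{-1}K_j$ has finite codimension, and so does $K_j$.\qed

\begin{small}
\begin{thebibliography}{FGST}

\bibitem[Ab]{Ab} T.~Abe, A $\Z_2$-orbifold model of the symplectic fermionic vertex operator superalgebra, Math.\ Z.\ 255 (2007), 755--792.

\bibitem[AM]{AM} D.~Adamovi\'c and A.~Milas, On $W$-algebras associated to $(2,p)$ minimal models and their representations, Int.\ Math.\ Res.\ Not.\ (2010), 3896--3934.

\bibitem[Ar]{Ar} T.~Arakawa, A remark on the $C_2$-cofiniteness condition on vertex algebras, Math.\ Z.\ 270 (2012), 559--575.

\bibitem[AEM]{AEM} T.~Arakawa, J.~van Ekeren, and A.~Moreau, Singularities of nilpotent Slodowy slices and collapsing levels of $W$-algebras, Forum Math.\ Sigma 12 (2024); arXiv:2102.13462.

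\bibitem[AK]{AK} T.~Arakawa and K.~Kawasetsu, Quasi-lisse vertex algebras and modular linear differential equations, in: Lie Groups, Geometry, and Representation Theory, Progr.\ Math.\ 326, Birkh\"auser, 2018, 41--57.

\bibitem[Bu]{Bu} G.~Buhl, A spanning set for VOA modules, J.\ Algebra 254 (2002), 125--151.

\bibitem[DLM]{DLM} C.~Dong, H.~Li, and G.~Mason, Modular-invariance of trace functions in orbifold theory and generalized Moonshine, Comm.\ Math.\ Phys.\ 214 (2000), 1--56.

\bibitem[DM]{DM} C.~Dong and G.~Mason, Shifted vertex operator algebras, Math.\ Proc.\ Cambridge Philos.\ Soc.\ 141 (2006), 67--80.

\bibitem[FGST]{FGST} B.~Feigin, A.~Gainutdinov, A.~Semikhatov, and I.~Tipunin, Logarithmic extensions of minimal models: characters and modular transformations, Nuclear Phys.\ B 757 (2006), 303--343.

\bibitem[HS]{HS} J.~Han and Y.~Shen, Twisted regularity and cofiniteness for vertex operator algebras, arXiv:2612.38418.

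\bibitem[Kac]{Kac} V.~Kac, Vertex Algebras for Beginners, 2nd ed., Amer.\ Math.\ Soc., 1998.

\bibitem[Ka]{Ka} H.~Kausch, Symplectic fermions, Nuclear Phys.\ B 583 (2000), 513--541.

\bibitem[KO]{KO} T.~Kugo and I.~Ojima, Local covariant operator formalism of non-abelian gauge theories and quark confinement problem, Progr.\ Theoret.\ Phys.\ Suppl.\ 66 (1979), 1--130.

\bibitem[LL]{LL} J.~Lepowsky and H.~Li, Introduction to Vertex Operator Algebras and Their Representations, Progr.\ Math.\ 227, Birkh\"auser, 2004.

\bibitem[Li1]{Li1} H.~Li, The physics superselection principle in vertex operator algebra theory, J.\ Algebra 196 (1997), 436--457.

\bibitem[Li2]{Li2} H.~Li, Abelianizing vertex algebras, Comm.\ Math.\ Phys.\ 259 (2005), 391--411.

\bibitem[Mi1]{Mi1} M.~Miyamoto, Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness, Duke Math.\ J.\ 122 (2004), 51--91.

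\bibitem[Mi2]{Mi2} M.~Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, Comm.\ Math.\ Phys.\ 335 (2015), 1279--1286.

\bibitem[Ri]{Ri} A.~Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem[TW]{TW} A.~Tsuchiya and S.~Wood, On the extended $W$-algebra of type $\mathfrak{sl}_2$ at positive rational level, Int.\ Math.\ Res.\ Not.\ (2015), 5357--5435.

\bibitem[Zh]{Zh} Y.~Zhu, Modular invariance of characters of vertex operator algebras, J.\ Amer.\ Math.\ Soc.\ 9 (1996), 237--302.

\end{thebibliography}
\end{small}

\end{document}
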